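\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,nicefrac}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{The Approximation Threshold of Max-Morse Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we show that the best dimension independent approximation ratio for the Max Morse Matching Problem is exactly $\nicefrac12$, unless $\mathsf{NP}\subseteq\mathsf{BPP}$. For $D$-dimensional simplicial complexes, we give a deterministic $\nicefrac{(D+1)}{(2D+1)}$-factor approximation algorithm. The best previous ratios, due to Rathod, Bin Masood and Natarajan~\cite{RBN17}, are of order $\nicefrac1D$, and those authors left the existence of a dimension independent ratio open. Our guarantee holds relative to a maximum matching of the Hasse graph, and in that form it is tight for every $D$. Conversely, for every $\eps>0$ there is a dimension in which $(\nicefrac12+\eps)$-factor approximation is NP-hard under randomized reductions.
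\end{abstract}

\section{Introduction}

Forman's discrete Morse theory~\cite{Fo98} simplifies a cell complex by cancelling pairs of incident cells. If the pairs form an acyclic matching, then the complex is homotopy equivalent to one that has a cell for each unmatched cell only. This is used as a preprocessing step in the computation of homology~\cite{HMMN14} and persistent homology~\cite{MN13}, where one wants to cancel as many pairs as possible. Finding the largest number is NP-hard~\cite{JP06}. We determine what fraction of it can be guaranteed in polynomial time.

\subsection{Max Morse Matching Problem}

Direct each edge of the Hasse graph of a simplicial complex $\KK$ from the larger simplex to the smaller one. A matching is \emph{acyclic}, or a \emph{Morse matching}, if reversing its edges creates no directed cycle. The Max Morse Matching Problem asks for an acyclic matching of the largest possible size $\mu(\KK)$. An $\alpha$-factor approximation algorithm runs in polynomial time and returns an acyclic matching of size at least $\alpha\mu(\KK)$. The input is the list of all simplices of $\KK$.

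\subsection{Prior work}

Joswig and Pfetsch~\cite{JP06} asked whether the problem is approximable. Rathod, Bin Masood and Natarajan~\cite{RBN17} obtained the ratio $\nicefrac{(D+1)}{(D^2+D+1)}$ for $D$-dimensional complexes, $\nicefrac5{11}$ for $2$-complexes, and $\nicefrac2D$ for $D$-manifolds.\footnote{The manifold bound is stated for $D\ge3$ in the preprint. The journal version has $\nicefrac2D$ for $D\geq5$, $\nicefrac12$ for $D=3$ and $\nicefrac49$ for $D=4$.} They posed the problem of finding a ratio that does not depend on $D$. We know of no later improvement of these ratios. Bauer and Rathod~\cite{BR19} showed that, already for $2$-complexes, the ratio $1-\nicefrac1{4914}+\eps$ is NP-hard and the ratio $1-\nicefrac1{702}+\eps$ is Unique Games-hard. For the minimization variant and for parameterized complexity, see~\cite{BR19,BR21,BLPS16,PV26}.

\subsection{Summary of results}

We give a $\nicefrac{(D+1)}{(2D+1)}$-factor approximation algorithm for all $D$-dimensional complexes (Theorem~\ref{thm:alg}). It is built from element matchings, a standard tool of topological combinatorics~\cite{Jo08}, and uses a maximum matching of the Hasse graph to decide which ones to apply. A simpler variant attains the ratio $\nicefrac12$ in linear time (Theorem~\ref{thm:half}). For closed $3$-manifolds we obtain $\nicefrac45$ (Theorem~\ref{thm:man}). Thus all the ratios of~\cite{RBN17} are improved for $D\ge2$.

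We then prove two converses. For every $D$, no constant larger than $\nicefrac{(D+1)}{(2D+1)}$ holds relative to the maximum matching (Theorem~\ref{thm:tight}). Our main result is that, unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no polynomial time algorithm has a dimension independent ratio larger than $\nicefrac12$ (Theorem~\ref{thm:hard}). The reduction starts from the independent set problem in graphs of bounded degree and does not use Unique Games.

\section{Background}

We write $[n]=\{1,\dots,n\}$. Simplices are nonempty finite sets. We write $\tau\prec\sigma$, and call $\tau$ a \emph{facet} of $\sigma$, if $\tau\subset\sigma$ and $|\tau|=|\sigma|-1$.

\subsection{The Hasse graph of a family of simplices}

We need families $\GG$ of simplices that are not necessarily closed under taking faces. The \emph{Hasse graph} of $\GG$ has node set $\GG$ and an edge $\langle\tau,\sigma\rangle$ whenever $\tau\prec\sigma$. The \emph{direction} of this edge is the vertex in $\sigma\setminus\tau$. The \emph{$d$-interface} is the subgraph induced by the simplices of dimensions $d-1$ and $d$. The size of a maximum matching of the Hasse graph is denoted by $\nu(\GG)$.

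\subsection{Discrete Morse theory}

\begin{defn}[Closed gradient path]
A \emph{closed gradient path} of a matching $\MM$ is a sequence $\tau_0,\sigma_0,\tau_1,\dots,\sigma_{q-1},\tau_q=\tau_0$ with $q\ge1$, in which $\langle\tau_i,\sigma_i\rangle\in\MM$, $\tau_{i+1}\prec\sigma_i$ and $\tau_{i+1}\ne\tau_i$. We call $\tau_i\to\sigma_i$ an \emph{up-step} and $\sigma_i\to\tau_{i+1}$ a \emph{down-step}.
\end{defn}

A matching is acyclic if and only if it has no closed gradient path~\cite{Ch00,Fo98}. Such a path stays in one interface and visits only matched simplices. Subsets of acyclic matchings are acyclic. Let $\mu(\GG)$ be the largest size of an acyclic matching, so that $\mu(\GG)\le\nu(\GG)$. The following upper bound is well known; see~\cite{GHL01}, and~\cite{Di17} for an application to the hypercube.

\begin{lem}\label{lem:rank}
Let $\MM$ be an acyclic matching in one interface of $\GG$. Let $A$ be a matrix over a field, with rows and columns indexed by the two levels of this interface. Suppose that $A_{\tau\sigma}\neq0$ for all $\langle\tau,\sigma\rangle\in\MM$, and that $A_{\tau\sigma}=0$ unless $\tau\prec\sigma$. Then $|\MM|\le\rank A$.
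\end{lem}
\begin{proof}
Order the edges of $\MM$ so that gradient paths only move forward. The rows and columns of the matched simplices then form a triangular submatrix with nonzero diagonal.
\end{proof}

\section{A $\nicefrac{(D+1)}{(2D+1)}$-factor approximation algorithm for simplicial complexes}

Like the algorithm of~\cite{RBN17}, Algorithm~\ref{alg:main} begins with a maximum matching. However, its output need not be a subset of that matching. Each round takes \emph{all} available edges of a single direction, and the maximum matching is used to find a direction for which this does little damage.

\begin{algorithm}[h]
\caption{The Direction Algorithm}\label{alg:main}
\begin{algorithmic}[1]
\Require A simplicial complex $\KK$ of dimension $D$
\Ensure An acyclic matching $\MM$
\State Compute a maximum matching $\MM^*$ of the Hasse graph, and set $\MM\gets\emptyset$.
\For{$d=1$ to $D$}
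  \State $\PP\gets$ the edges of $\MM^*$ in the $d$-interface
  \While{$\PP\ne\emptyset$}
    \State Let $E_v$ be the set of edges of direction $v$ whose two ends are both covered by $\PP$.
    \State Choose a vertex $v$ with $0<|E_v|\le(d+1)\,|E_v\cap\PP|$.\label{line:choose}
    \State Add $E_v$ to $\MM$.
    \State Delete from $\PP$ every edge that has an end covered by $E_v$.
  \EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

Acyclicity follows from a form of the element matching lemma~\cite[Chapter~4]{Jo08}. We include the short proof.

\begin{lem}\label{lem:element}
Let $\cA_1\supseteq\cA_2\supseteq\cdots$ be families of simplices, and let $v_1,v_2,\dots$ be vertices. Let $\MM_i$ consist of all edges of direction $v_i$ with both ends in $\cA_i$. If no member of $\cA_{i+1}$ is covered by $\MM_i$, for every $i$, then $\bigcup_i\MM_i$ is an acyclic matching.
\end{lem}
\begin{proof}
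Distinct edges of the same direction are disjoint, so the union is a matching. Suppose it has a closed gradient path, and let $i$ be the least index such that some up-step lies in $\MM_i$. All simplices of the path lie in $\cA_i$. An up-step adds $v_i$, so some down-step removes $v_i$. The edge of this down-step then belongs to $\MM_i$. But down-steps use unmatched edges.
\end{proof}

\begin{lem}\label{lem:round}
A vertex $v$ as in line~\ref{line:choose} exists. The round that uses it deletes at most $\frac{2d+1}{d+1}|E_v|$ edges from $\PP$.
\end{lem}
\begin{proof}
The matching $\PP$ covers $|\PP|$ simplices of dimension $d$, each with $d+1$ facets. Therefore
\[
0<\sum_v|E_v|\le(d+1)|\PP|=(d+1)\sum_v|E_v\cap\PP|,
\]
and $v$ exists. An edge of $E_v\cap\PP$ meets one edge of $\PP$, and any other edge of $E_v$ meets two. So at most $2|E_v|-|E_v\cap\PP|\le(2-\frac1{d+1})|E_v|$ edges are deleted.
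\end{proof}

\begin{thm}\label{thm:alg}
On a simplicial complex $\KK$ of dimension $D$, Algorithm~\ref{alg:main} returns an acyclic matching of size at least $\frac{D+1}{2D+1}\,\nu(\KK)$. In particular, it is a $\nicefrac{(D+1)}{(2D+1)}$-factor approximation algorithm.
\end{thm}
\begin{proof}
For fixed $d$, apply Lemma~\ref{lem:element} with $\cA_i$ the family covered by $\PP$ at the start of round $i$. This shows that the edges chosen in the $d$-interface form an acyclic matching. Different values of $d$ use disjoint families, because $\MM^*$ is a matching. As closed gradient paths stay in one interface, $\MM$ is an acyclic matching. Every edge of $\MM^*$ is eventually deleted, so Lemma~\ref{lem:round} gives $|\MM^*|\le\frac{2D+1}{D+1}|\MM|$.
\end{proof}

\subsection{A $\nicefrac12$-factor approximation in linear time}

\begin{thm}\label{thm:half}
Given the Hasse graph of $\KK$ with its edge directions, one can find an acyclic matching of size at least $\nu(\KK)/2$ in time linear in the size of this graph.
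\end{thm}
\begin{proof}
Group the edges by direction and scan them group by group. Keep an edge if both of its ends are still unmatched. The result is acyclic by Lemma~\ref{lem:element}. It is also a maximal matching of the Hasse graph, so it has at least $\nu(\KK)/2$ edges.
\end{proof}

\subsection{A $\nicefrac45$-factor approximation for $3$-manifolds}

The lowest and highest interfaces of a manifold can be treated optimally with spanning trees~\cite{BLPS16,JP06,RBN17}. We combine this known step with Algorithm~\ref{alg:main}.

\begin{thm}\label{thm:man}
There is a $\nicefrac45$-factor approximation algorithm for closed simplicial $3$-manifolds.
\end{thm}
\begin{proof}
We may assume that $\KK$ is connected. Let $f_i$ be its number of $i$-simplices, so $f_2=2f_3$. Let $\MM$ be any acyclic matching in the $2$-interface.

The unmatched $1$-simplices form a connected spanning graph. Otherwise some nonempty cut consists of matched $1$-simplices. The triangle matched to any of them contains a second member of the cut, and iterating produces a closed gradient path. Likewise, the unmatched triangles connect the dual graph. Indeed, a cut of the dual graph is a $2$-cycle modulo $2$. If all its triangles were matched, the partner of each would lie in a second triangle of the cut, and again we would find a closed gradient path.

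Take a rooted spanning tree in each of these two graphs, and match each non-root node with the edge to its parent. This extends $\MM$ to an acyclic matching with $t=f_0+f_3-2$ more edges.

Let $\mu_2$ be the optimum of the $2$-interface. At least $f_3-1$ triangles are always unmatched there, so $\mu_2\le f_3+1\le t$. Lemma~\ref{lem:rank}, applied to the first and third boundary matrices over $\mathbb F_2$, gives $\mu(\KK)\le t+\mu_2$. Run Algorithm~\ref{alg:main} on the $2$-interface alone and extend the result. The ratio is at least $(t+\frac35\mu_2)/(t+\mu_2)\ge\frac45$.
\end{proof}

\section{Tightness relative to the maximum matching}

Our examples are naturally families of simplices and not complexes. Adding the missing faces could change the optimum completely. The next lemma makes these faces negligible by sharing them among many copies. The vertices of the copies are named as the shares in the secret sharing scheme of Ito, Saito and Nishizeki~\cite{ISN87}.

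\begin{lem}\label{lem:glue}
Let $\KK$ be a simplicial complex and $\GG\subseteq\KK$. Let $\pi$ map the vertices of $\KK$ to a finite set $U$, and suppose that
\begin{equation}\label{eq:tags}
\pi(g)\not\subseteq\pi(s)\qquad\text{for all }g\in\GG\text{ and }s\in\KK\setminus\GG .
\end{equation}
For every integer $q\geq1$ there is a complex $\KK'$, which is a union of $Q\le q^{2^{|U|}}$ copies of $\KK$, such that
\[
Q\,\mu(\GG)\le\mu(\KK')\le Q\bigl(\mu(\GG)+|\KK|/q\bigr)\qquad\text{and}\qquad\nu(\KK')\ge Q\,\nu(\GG).
\]
For bounded $|U|$, it can be constructed in time polynomial in $|\KK|$ and $q$.
\end{lem}
\begin{proof}
Let $\mathcal H=\{\pi(s):s\in\KK\setminus\GG\}$, $Y=[q]^{\mathcal H}$ and $Q=|Y|$. For $y\in Y$, a vertex $v$ and a simplex $s$, put
\[
v^y=\bigl(v,(y_H)_{H\in\mathcal H,\ \pi(v)\notin H}\bigr),\qquad s^y=\{v^y:v\in s\}.
\]
Let $\KK'=\{s^y:s\in\KK,\ y\in Y\}$. The simplex $s^y$ records $s$ and exactly those coordinates $y_H$ for which $\pi(s)\not\subseteq H$.

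By~\eqref{eq:tags}, $g^y$ determines $y$ when $g\in\GG$. So the copies of $\GG$ are disjoint. There are no incidences between different copies, since $g^y\subseteq h^{y'}$ implies $g^y=g^{y'}$. This gives both lower bounds.

If $s\notin\GG$, then $s^y$ does not depend on $y_{\pi(s)}$. So at most $Q|\KK|/q$ simplices lie outside the copies of $\GG$. A matching has at most that many edges meeting these simplices, and each of its other edges lies in one copy of $\GG$. This gives the upper bound.
\end{proof}

\begin{thm}\label{thm:tight}
For every $D\ge1$, the infimum of $\mu(\KK)/\nu(\KK)$ over all $D$-dimensional simplicial complexes equals $\nicefrac{(D+1)}{(2D+1)}$.
\end{thm}
\begin{proof}
The lower bound is Theorem~\ref{thm:alg}. Let $\KK$ be the $D$-skeleton of the simplex on $[2D+1]$, and let $\GG$ consist of its simplices of dimensions $D-1$ and $D$. The Hasse graph of $\GG$ is regular and bipartite, so $\nu(\GG)=\binom{2D+1}{D}$. The image of the boundary matrix is spanned by the boundaries of the $D$-simplices containing the vertex $1$. Hence Lemma~\ref{lem:rank} gives $\mu(\GG)\le\binom{2D}{D}=\frac{D+1}{2D+1}\nu(\GG)$. Apply Lemma~\ref{lem:glue} with $\pi$ the identity, and let $q\to\infty$.
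\end{proof}

\section{Hardness of $(\nicefrac12+\eps)$-factor approximation}

From a Boolean formula we will build a family of simplices whose Hasse graph has two kinds of edges, \emph{root edges} and \emph{base edges}. If the formula is satisfiable, the root edges contain an almost perfect acyclic matching. If it is not, an acyclic matching can contain only a few root edges. In both cases the base edges define a linear map whose square is zero. By Lemma~\ref{lem:rank}, they can then supply only about half of a perfect matching.

Section~\ref{sec:gadget} constructs a gadget with a large gap for the root edges alone. Section~\ref{sec:words} combines gadgets so that the base edges are controlled too. Section~\ref{sec:final} passes to a simplicial complex.

\subsection{Low sets, high sets and two probabilistic lemmas}

Let $\Delta\ge3$. Consider the vertex set $[\Delta]\times\ZZ_n$, divided into the \emph{parts} $\{i\}\times\ZZ_n$. A \emph{high set} has exactly one vertex in every part. A \emph{low set} is a facet of a high set. The \emph{color} $c(\tau)$ of a low set $\tau$ is the index of the part that it misses. We write $\sigma^{-i}$ for the facet of color $i$ of a high set $\sigma$. Let $\TT$ be the family of all low sets, and $N=|\TT|=\Delta n^{\Delta-1}$.

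We use two lemmas that are proved in Appendix~\ref{app:prob}. The first concerns a game in which each of $\Delta$ players receives a label in a finite set $L$ and gives an answer in a finite set $\Omega$. For a payoff $F:(L\times\Omega)^\Delta\to[0,1]$, let
\[
\val(F)=\max_{g_1,\dots,g_\Delta:L\to\Omega}\ \EE_{z\in L^\Delta}\,F\bigl((z_j,g_j(z_j))_{j\in[\Delta]}\bigr).
\]
Expectations over finite sets are uniform. The lemma says that if the low sets are labelled at random, then the players gain almost nothing from seeing the facets of a common high set in addition to their labels.

\begin{lem}\label{lem:game}
Let $0<\eta<1$ and $n\ge324\Delta^5(|L||\Omega|)^3/\eta^4$. Fix a payoff $F$, and let $\lambda:\TT\to L$ be uniformly random. With probability at least $1-\Delta e^{-n}$, every $f:\TT\to\Omega$ satisfies
\[
\EE_{\sigma\text{ high}}\,F\bigl((\lambda(\sigma^{-j}),f(\sigma^{-j}))_{j\in[\Delta]}\bigr)\le\val(F)+\eta .
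\]
\end{lem}

The second lemma bounds the acyclic subsets of a sparse random digraph. There are too many linear orders for a union bound over them to give this.

\begin{lem}\label{lem:sparse}
Let $\TT$ be any set of size $N$, and let $A(\tau)\subseteq\TT\setminus\{\tau\}$, for $\tau\in\TT$, be independent random sets. Let $\zeta>0$, and suppose that for every linear order of $\TT$,
\[
\sum_{\tau\in\TT}\Pr[\text{all members of }A(\tau)\text{ precede }\tau]\le\zeta N .
\]
Draw an arc from each $\tau$ to each member of $A(\tau)$. With probability at least $1-2^{-4\sqrt\zeta N}$, every subset of $\TT$ that induces an acyclic digraph has fewer than $4\sqrt\zeta N$ elements.
\end{lem}

\subsection{A gap for root edges}\label{sec:gadget}

\begin{defn}[Gadget]
Let $T$ divide $n$. The \emph{type} $t(\sigma)\in\ZZ_T$ of a high set is the sum, modulo $T$, of the second coordinates of its vertices. A \emph{gadget} with parameters $\Delta,T$ is a family $\Sigma$ of high sets, together with a distinguished facet of each $\sigma\in\Sigma$, called its \emph{root}. The edge between $\sigma$ and its root is a \emph{root edge}. The color $c(\sigma)$ is the color of the root. The members of $\TT\cup\Sigma$ are the \emph{cells} of the gadget.
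\end{defn}

\begin{defn}[Open and blocked gadgets]
A gadget is \emph{open} if there are $\psi:\TT\to\ZZ$ and $J\subseteq\TT$ with $|J|\ge N/2$ such that the following holds. For every $\tau\in J$ and $t\in\ZZ_T$, there is a high set $\sigma(\tau,t)\in\Sigma$ with root $\tau$ and type $t$, all of whose other facets $\tau'$ satisfy $\psi(\tau')<\psi(\tau)$. A gadget is \emph{$\gamma$-blocked} if every acyclic matching that consists of root edges has size at most $\gamma N$.
\end{defn}

The only hardness result we use is the following theorem of Trevisan~\cite{Tr01}. Sharper bounds appear in~\cite{BK22,Ch16}. Here $\alpha(G)$ is the independence number.

\begin{thm}[\cite{Tr01}]\label{thm:is}
For every sufficiently large constant $d$, given a graph $G=(V,E)$ of maximum degree at most $d$, it is NP-hard to distinguish $\alpha(G)\ge d^{-1/10}|V|$ from $\alpha(G)\le d^{-1/2}|V|$.
\end{thm}

The cited papers give a gap of $d^{1-o(1)}$ between the two cases. This implies the form above, because $|V|/(d+1)\le\alpha(G)\le|V|$ always holds. Replacing each vertex by two adjacent twins preserves $\alpha(G)$, doubles $|V|$ and eliminates isolated vertices. So for every $\kappa>0$ there are an integer $b$ and numbers $\beta,\delta\in(0,1)$ with $\delta\le\kappa\beta^2$ for which the following holds. A formula $\varphi$ can be mapped in polynomial time to a graph $G=(V,E)$, with all degrees in $[b]$, such that
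\begin{equation}\label{eq:is}
\alpha(G)\ge\beta|V|\ \text{ if $\varphi$ is satisfiable},\qquad \alpha(G)<\delta|V|\ \text{ otherwise}.
\end{equation}

\begin{lem}\label{lem:gadget}
For every integer $T\ge1$ and every $\gamma>0$, there are constants $\Delta,C$ and a randomized polynomial time algorithm that maps a formula $\varphi$ to a gadget with parameters $\Delta,T$ and at most $CN$ cells. With probability $1-o(1)$ as $|\varphi|\to\infty$, the gadget is open if $\varphi$ is satisfiable, and $\gamma$-blocked otherwise.
\end{lem}
\begin{proof}
Take $b,\beta,\delta$ and $G$ as in~\eqref{eq:is} for $\kappa=\gamma^2/(384T^3)$. Put $r=\lceil1/\beta\rceil\le2/\beta$. Then
\begin{equation}\label{eq:param}
4rT\sqrt{6T\delta}\le\gamma .
\end{equation}

\textbf{Labels and patterns.} Let $L=V^r$. For $a\in[r]$, let $G_a$ be the graph on $L$ that joins two tuples if they are adjacent in coordinate $a$ and equal in all other coordinates. It is a disjoint union of copies of $G$. List all the neighbors of $\ell$ in $G_a$ as $w^a_1(\ell),\dots,w^a_b(\ell)$, with repetitions if necessary.

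Fix a constant $\Delta\geq 3$, and values $\chi(i,j)\in[b]$ for all ordered pairs of distinct $i,j\in[\Delta]$, such that:
\begin{enumerate}
\item[(i)] for each $i$, every element of $[b]$ equals $\chi(i,j)$ for at least two indices $j$;
\item[(ii)] for all $I,I'\subseteq[\Delta]$ of size at least $\delta\Delta$ and all $x,x'\in[b]$, there are distinct $i\in I$ and $j\in I'$ with $\chi(i,j)=x$ and $\chi(j,i)=x'$.
\end{enumerate}
A random $\chi$ works when $\Delta$ is large. Indeed, (i) fails with probability exponentially small in $\Delta$, and (ii) fails with probability at most $4^\Delta b^2(1-b^{-2})^{\delta\Delta(\delta\Delta-1)/2}$.

Call $z\in L^\Delta$ an \emph{$a$-pattern with center $i$} if $z_j=w^a_{\chi(i,j)}(z_i)$ for all $j\ne i$. Since $G_a$ has no loops, (i) shows that $z_i$ is the only label that occurs exactly once in $z$. So $z$ determines its center, even if $a$ is not given. For each $a$, the $a$-patterns make up a fraction $p=\Delta|L|^{1-\Delta}$ of $L^\Delta$.

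\textbf{Construction.} Put $B=\lceil2\Delta^2/(\delta p)\rceil$, $\Omega=[B]^\Delta$ and $\eta=\delta p/2$. Let $n$ be the least multiple of $TB$ that satisfies the bound in Lemma~\ref{lem:game} and is at least $|\varphi|+(T|L|^\Delta)^2$. It is polynomial in $|\varphi|$.

Choose $\lambda:\TT\to L$ uniformly at random. A high set $\sigma$ is an \emph{$a$-candidate} if $(\lambda(\sigma^{-j}))_j$ is an $a$-pattern. In that case its root is $\sigma^{-i}$, where $i$ is the center. Let $\CC(\tau,a,t)$ be the set of $a$-candidates with root $\tau$ and type $t$. From each nonempty $\CC(\tau,a,t)$ choose one member $\sigma(\tau,a,t)$, uniformly and independently. Let $\Sigma$ consist of the chosen sets. We can take $C=1+rT$.

A low set $\tau$ lies in $n/T$ high sets of type $t$, and no two of them share a facet other than $\tau$. So $|\CC(\tau,a,t)|$ is binomial with mean $n|L|^{1-\Delta}/T\ge\sqrt n$. By the Chernoff bound, with probability $1-o(1)$,
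\begin{equation}\label{eq:many}
|\CC(\tau,a,t)|\ge\frac{n|L|^{1-\Delta}}{2T}\qquad\text{for all }\tau,a,t.
\end{equation}

\textbf{Case 1: $\varphi$ is satisfiable.} Let $S$ be an independent set of $G$ with $|S|\ge\beta|V|$. Let $\psi(\tau)$ be the number of coordinates of $\lambda(\tau)$ that lie in $S$, and let $J=\{\tau:\psi(\tau)>0\}$. The low sets lie in $J$ independently, each with probability at least $1-(1-\beta)^r\ge1-1/e$. So $|J|\ge N/2$ with probability $1-o(1)$. For $\tau\in J$, choose $a$ with $\lambda(\tau)_a\in S$, and put $\sigma(\tau,t)=\sigma(\tau,a,t)$. The label of any other facet of this high set is a $G_a$-neighbor of $\lambda(\tau)$, so it has $\psi(\tau)-1$ coordinates in $S$. The gadget is open.

\textbf{Case 2: $\varphi$ is not satisfiable.} For $a\in[r]$, define a payoff $F_a$. Put $F_a((z_j,\omega_j)_j)=1$ if $z$ is an $a$-pattern and its center $i$ satisfies $\omega_i(j)>\omega_j(i)$ for all $j\ne i$. Otherwise put $F_a=0$. We claim that
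\begin{equation}\label{eq:val}
\val(F_a)\le2\delta p .
\end{equation}
Fix $g_1,\dots,g_\Delta:L\to\Omega$. Let $I(\ell)$ be the set of $i$ for which the $a$-pattern with center $i$ and $z_i=\ell$ has payoff $1$. Suppose that two adjacent labels $\ell'=w^a_x(\ell)$ and $\ell=w^a_{x'}(\ell')$ satisfy $|I(\ell)|,|I(\ell')|\ge\delta\Delta$. Take $i\in I(\ell)$ and $j\in I(\ell')$ as in (ii). Then
\[
g_i(\ell)(j)>g_j(\ell')(i)\qquad\text{and}\qquad g_j(\ell')(i)>g_i(\ell)(j),
\]
which is impossible. Thus the labels with $|I(\ell)|\ge\delta\Delta$ are independent in $G_a$, and there are fewer than $\delta|L|$ of them. It follows that $\sum_\ell|I(\ell)|\le2\delta\Delta|L|$. Dividing by $|L|^\Delta$ proves~\eqref{eq:val}.

With probability $1-o(1)$, the labelling $\lambda$ satisfies~\eqref{eq:many} and the conclusion of Lemma~\ref{lem:game} for each of $F_1,\dots,F_r$. Fix such a $\lambda$, and consider any linear order of $\TT$. We encode the order by a map $f:\TT\to\Omega$. Each facet $\rho$ of a low set lies in exactly $2n$ low sets. Split these, in the given order, into $B$ consecutive groups of equal size. For $j\ne c(\tau)$, let $f(\tau)(j)$ be the index of the group of $\tau$ when $\rho$ is $\tau$ without its vertex in part $j$. Put $f(\tau)(c(\tau))=1$.

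For a high set $\sigma$, the numbers $f(\sigma^{-i})(j)$ and $f(\sigma^{-j})(i)$ are the group indices of $\sigma^{-i}$ and $\sigma^{-j}$ for the same set $\rho=\sigma^{-i}\cap\sigma^{-j}$. If $\sigma$ is random, then given $\rho$ these two facets are independent, and each is uniform among $n$ sets. So they fall in the same group with probability at most $2/B$. The probability of such a tie for some pair $i,j$ is at most $\Delta^2/B\le\delta p/2$.

An $a$-candidate with no tie, whose root is the last of its facets in the order, has payoff $1$. By Lemma~\ref{lem:game} and~\eqref{eq:val}, the number of $a$-candidates whose root is last is therefore at most
\[
(2\delta p+\eta+\delta p/2)\,n^\Delta=3\delta p\,n^\Delta=3\delta N\cdot n|L|^{1-\Delta}.
\]
Together with~\eqref{eq:many}, this shows that for all $a,t$ and every linear order,
\[
\sum_{\tau\in\TT}\Pr[\tau\text{ is the last facet of }\sigma(\tau,a,t)]\le6T\delta N .
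\]

For each pair $(a,t)$, apply Lemma~\ref{lem:sparse} with $\zeta=6T\delta$, where $A(\tau)$ is the set of facets of $\sigma(\tau,a,t)$ other than $\tau$. Given an acyclic matching, the low sets $\tau$ that are matched to $\sigma(\tau,a,t)$ induce an acyclic digraph, because a directed cycle would be a closed gradient path. So with probability $1-o(1)$, every acyclic matching of root edges has size at most $rT\cdot4\sqrt{6T\delta}\,N$. By~\eqref{eq:param}, the gadget is $\gamma$-blocked.
\end{proof}

\subsection{Combining the gadgets}\label{sec:words}

Fix an integer $k\ge3$. Put $R=k2^k$ and $\gamma=1/((R+1)k^2)$. We apply Lemma~\ref{lem:gadget} to the same formula $k$ times. For $j=1,\dots,k$ in turn, we use
\[
T_j=\Delta_1\cdots\Delta_{j-1},\qquad\gamma_j=\frac{\gamma}{C_1\cdots C_{j-1}},
\]
and obtain constants $\Delta_j,C_j$ and a gadget with $N_j$ low sets. The gadgets have disjoint vertex sets. Fix a bijection from $\ZZ_{T_j}$ to $[\Delta_1]\times\dots\times[\Delta_{j-1}]$. The type of a high set $\sigma$ of gadget $j$ then becomes a list $(t_1(\sigma),\dots,t_{j-1}(\sigma))$ of colors, one for each earlier gadget.

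\begin{defn}[Word]
A \emph{word} is a tuple $(x_1,\dots,x_k)$, where $x_j$ is a cell of gadget $j$, such that whenever $i<j$ and $x_j$ is high,
\begin{equation}\label{eq:word}
x_i\text{ is high}\iff c(x_i)=t_i(x_j).
\end{equation}
Replacing a high cell by its root is a \emph{root move}. Replacing it by any other of its facets is a \emph{base move}.
\end{defn}

\begin{lem}\label{lem:moves}
A base move always takes a word to a word. A root move at $x_i$ takes a word to a word if and only if $x_{i+1},\dots,x_k$ are all low.
\end{lem}
\begin{proof}
Making $x_i$ low removes the conditions~\eqref{eq:word} in which $i$ is the larger index. Suppose that $j>i$ and $x_j$ is high. Before the move, $t_i(x_j)$ is the color of the root of $x_i$. After the move, \eqref{eq:word} requires the new low cell to have a different color. This holds exactly when it is not the root.
\end{proof}

Let $\BB$ be the set of words and $P=N_1\cdots N_k$. Every tuple of low cells is a word, so $P\le|\BB|\le C_1\cdots C_kP$. Put
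\[
m=\lceil R|\BB|/P\rceil,\qquad W=|\BB|^m .
\]
Then $m$ is bounded in terms of $k$, and $R|\BB|\le mP\le(R+1)|\BB|$.

\begin{defn}[Sentence, height]
A \emph{sentence} is a sequence of $m$ words. Each of the $m$ positions has its own copy of the vertices, and we identify a sentence with the union of its $mk$ cells. Its \emph{height} is its number of high cells.
\end{defn}

There are $W$ sentences, and the size of a sentence is its height plus a fixed number. One sentence is a facet of another if and only if it arises from it by a single move. Accordingly, each edge between sentences is a \emph{root edge} or a \emph{base edge}.

For $h\in[mk]$, let $\GG_h$ be the family of sentences of heights $h-1$ and $h$. Let $\GG$ be the union of vertex-disjoint copies of $\GG_1,\dots,\GG_{mk}$. Thus $\mu(\GG)=\sum_h\mu(\GG_h)$. Note that a sentence may be matched in both of the families that contain it.

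\begin{lem}\label{lem:yes}
If all $k$ gadgets are open, then $\mu(\GG)\ge(1-2/k)W$.
\end{lem}
\begin{proof}
Let $J_j$, $\psi$ and $\sigma(\tau,t)$ witness that gadget $j$ is open. For $(\tau_1,\dots,\tau_k)\in J_1\times\dots\times J_k$, put $\sigma_j=\sigma(\tau_j,(c(\tau_1),\dots,c(\tau_{j-1})))$. The $k+1$ tuples
\[
(\sigma_1,\dots,\sigma_l,\tau_{l+1},\dots,\tau_k),\qquad l=0,\dots,k,
\]
are words. We call them the \emph{chain} of $(\tau_1,\dots,\tau_k)$, and we call $l$ the \emph{level} of such a \emph{chain word}. A chain word determines $(\tau_1,\dots,\tau_k)$, so the chains are disjoint. There are at least $2^{-k}P$ of them.

Consider a sentence of height $h-1$ that contains a chain word, and whose first chain word has level $l<k$. In $\GG_h$, match it with the sentence obtained by raising this word to level $l+1$ of its chain. This operation does not change which positions hold chain words. So it is injective and defines a matching in each $\GG_h$.

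A random sentence has no chain word with probability at most $(1-2^{-k}P/|\BB|)^m\le e^{-k}$. If it has one, the level of the first is uniform in $\{0,\dots,k\}$. The matchings therefore have at least $(1-e^{-k})\frac{k}{k+1}W\ge(1-2/k)W$ edges in total.

It remains to prove acyclicity. In each gadget, extend $\psi$ to the high cells. Put $\psi(\sigma(\tau,t))=\psi(\tau)$, and give every other high cell a value larger than those of all low cells. Let $\Psi$ be the sum of $\psi$ over the cells of a sentence. Up-steps preserve $\Psi$, root moves do not increase it, and base moves strictly decrease it. So on a closed gradient path, every down-step is a root move.

By Lemma~\ref{lem:moves}, the only root move that takes a chain word to a word lowers its level in its chain by one. Hence the set of positions that hold chain words never shrinks along the path. As the path is closed, this set is constant. Let $u$ be its first element. Every up-step raises the level at position $u$. No down-step acts at $u$, since it would undo the preceding up-step. So the level at $u$ increases strictly around a closed path, a contradiction.
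\end{proof}

\begin{lem}\label{lem:no}
If gadget $j$ is $\gamma_j$-blocked for every $j$, then $\mu(\GG)\le(1/2+1/k)W$.
\end{lem}
\begin{proof}
Let $\MM_h$ be an acyclic matching of $\GG_h$ for each $h$. We count the two kinds of edges separately.

\textbf{Base edges.} Consider the $\mathbb F_2$-vector space whose basis is the set of sentences. Let $\partial$ map each sentence to the sum of all sentences obtained from it by one base move. By Lemma~\ref{lem:moves}, base moves are always allowed. Two successive base moves act on different cells and can be made in either order. Hence $\partial^2=0$, and so $\rank\partial\le W/2$. Let $\partial_h$ be the part of $\partial$ that maps height $h$ to height $h-1$. By Lemma~\ref{lem:rank}, $\MM_h$ has at most $\rank\partial_h$ base edges. The total is at most $\sum_h\rank\partial_h=\rank\partial\le W/2$.

\textbf{Root edges.} Fix a position $u\in[m]$ and an index $j\in[k]$. Fix also all cells of a sentence except cell $j$ of word $u$. The root edges that change this one cell all lie in the same $\GG_h$. If we take those that belong to $\MM_h$ and delete the fixed cells, we get an acyclic matching of root edges in gadget $j$. So there are at most $\gamma_jN_j$ of them. By Lemma~\ref{lem:moves}, there are none unless cells $j+1,\dots,k$ of word $u$ are low. Summing over the choices of the fixed cells gives at most
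\[
|\BB|^{m-1}\cdot\prod_{i<j}C_iN_i\cdot\gamma_jN_j\cdot\prod_{i>j}N_i=\gamma P|\BB|^{m-1}
\]
edges. Summing over $u$ and $j$ gives at most $mk\gamma P|\BB|^{m-1}\le(R+1)k\gamma W=W/k$ root edges.
\end{proof}

\subsection{Passing to a simplicial complex}\label{sec:final}

Let $\KK$ be the complex of all nonempty subsets of members of $\GG$. A vertex of $\KK$ is specified by the index $h$ of its family, a position $u$, a gadget $j$, a part $i$, and a second coordinate $x$. Give it the \emph{tag}
\[
\pi(h,u,j,i,x)=(h,u,j,i,\,x\bmod T_j).
\]
Both the number of tags and the dimension of $\KK$ are bounded in terms of $k$.

\begin{lem}\label{lem:tags}
The map $\pi$ satisfies condition~\eqref{eq:tags}.
\end{lem}
\begin{proof}
Suppose that $\pi(g)\subseteq\pi(s)$ with $g\in\GG_h$ and $s\in\KK\setminus\GG$. Then $s$ is a proper subset of a member of $\GG_h$. The map $\pi$ is injective on every simplex, so $|s|\ge|g|$. It follows that $s$ is a facet of a sentence of height $h$, and that $\pi(s)=\pi(g)$.

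Since $s$ is not a sentence, Lemma~\ref{lem:moves} leaves two cases. In the first, a vertex was deleted from a low cell. Then $s$ misses two parts of one gadget in one position. In the second, a root move was made at some $x_i$ although a later cell $x_j$ of the same word is high. Then $s$ has, in one position, a low cell of gadget $i$ whose color is $t_i(x_j)$.

The tags of a simplex determine which parts it misses, and hence the colors of its low cells. They also determine the types of its high cells. So in either case $g$ has the same defect as $s$. This is impossible for a sentence.
\end{proof}

\begin{thm}\label{thm:hard}
For every $\eps>0$ there is a $D$ such that approximating the Max Morse Matching Problem within a factor $\nicefrac12+\eps$, on simplicial complexes of dimension at most $D$, is NP-hard under randomized reductions. In particular, no deterministic or randomized polynomial time algorithm achieves this factor unless $\mathsf{NP}\subseteq\mathsf{BPP}$.
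\end{thm}
\begin{proof}
Choose $k\geq 3$ with $(\frac12+\eps)(1-\frac2k)>\frac12+\frac2k$. Given a formula $\varphi$, construct $\GG$ and $\KK$ as above. By Lemma~\ref{lem:tags}, we can apply Lemma~\ref{lem:glue} with $q=|\KK|$ and obtain a complex $\KK'$. The numbers $m$ and $\Delta_j$ and the number of tags are bounded in terms of $k$. So the construction takes polynomial time, and the dimension of $\KK'$ is at most a constant $D$.

With probability $1-o(1)$, all $k$ applications of Lemma~\ref{lem:gadget} succeed. In that event, Lemmas~\ref{lem:glue}, \ref{lem:yes} and~\ref{lem:no}, together with $W\ge k$, give
\begin{align*}
\mu(\KK')&\ge\bigl(1-\tfrac2k\bigr)QW&&\text{if $\varphi$ is satisfiable},\\
\mu(\KK')&\le Q\bigl((\tfrac12+\tfrac1k)W+1\bigr)\le\bigl(\tfrac12+\tfrac2k\bigr)QW&&\text{otherwise}.
\end{align*}
So a $(\frac12+\eps)$-approximate solution has more than $(\frac12+\frac2k)QW$ edges if and only if $\varphi$ is satisfiable.
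\end{proof}

\section{Discussion on complexity}

The Hasse graph of a $D$-dimensional complex has at most $(D+1)|\KK|$ edges. So the maximum matching in Algorithm~\ref{alg:main} can be found in time $O(D|\KK|^{3/2})$~\cite{HK73}. For the remaining steps, keep each $E_v$ as a doubly linked list, along with the counters $|E_v|$ and $|E_v\cap\PP|$ and a list of the vertices that pass the test in line~\ref{line:choose}. Each edge leaves these structures at most once, at constant cost. The rest of the algorithm therefore takes time $O(D|\KK|)$.

The reduction in Theorem~\ref{thm:hard} is polynomial for each fixed $\eps$. However, its exponent and the dimension $D$ grow very quickly as $\eps$ decreases.

\section{Conclusions and further work}

Assuming $\mathsf{NP}\not\subseteq\mathsf{BPP}$, Theorems~\ref{thm:half} and~\ref{thm:hard} settle the dimension independent approximability of the Max Morse Matching Problem. The ratio $\nicefrac12$ is attained in linear time, and no larger constant is attained in polynomial time.

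We have not determined the best ratio in a fixed dimension $D\ge2$. By Theorem~\ref{thm:tight}, improving on $\nicefrac{(D+1)}{(2D+1)}$ requires an upper bound other than the maximum matching, such as the rank bound of Lemma~\ref{lem:rank}. Our hard instances are not manifolds, so a larger constant may be possible for manifolds. It also remains to derandomize Lemma~\ref{lem:gadget}, which is the only randomized step of the reduction.

\appendix

\section{Proofs of the probabilistic lemmas}\label{app:prob}

The first proof views the facets of a high set as inputs in the number-on-the-forehead model~\cite{CFL83}. It uses the sampling technique for dense optimization problems~\cite{AKK99}, applied to one player at a time.

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Let $\TT_i$ be the family of low sets of color $i$. A \emph{strategy} for player $i$ is a map $g_i:\TT_i\times L\to\Omega$. For $0\le j\le\Delta$, put
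\[
V_j=\max_{g_1,\dots,g_\Delta}\EE\,F\bigl((z_i,g_i(\sigma^{-i},z_i))_{i\in[\Delta]}\bigr).
\]
Here $\sigma$ is a uniform high set, $z_1,\dots,z_j$ are fresh independent uniform labels, and $z_i=\lambda(\sigma^{-i})$ for $i>j$. The quantity in the lemma is at most $V_0$. Conditioning on $\sigma$ shows that $V_\Delta\le\val(F)$. Put $\xi=\eta/(3\Delta)$. It suffices to show, for each $j\in[\Delta]$, that $V_{j-1}\le V_j+3\xi$ with probability at least $1-e^{-n}$.

Condition on the values of $\lambda$ outside $\TT_j$. Let $g$ denote a list of strategies for the players other than $j$. For $\tau\in\TT_j$ and a vertex $v$ of part $j$, let $a_g(\tau,v,\ell,\omega)$ be the payoff at $\sigma=\tau\cup\{v\}$ when player $j$ has label $\ell$ and answers $\omega$, averaged over $z_1,\dots,z_{j-1}$. Put
\[
b_g(\tau,\ell)=\max_{\omega\in\Omega}\EE_v\,a_g(\tau,v,\ell,\omega).
\]
Optimizing the strategy of player $j$ gives
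\[
V_{j-1}=\max_g\EE_\tau\,b_g(\tau,\lambda(\tau)),\qquad V_j=\max_g\EE_{\tau,\ell}\,b_g(\tau,\ell).
\]

Let $s=\lceil(|L||\Omega|/\xi)^2\rceil$. For a sequence $S$ of $s$ vertices of part $j$, define $b_{g,S}$ like $b_g$, but with $v$ averaged over $S$. If $S$ is random, each sample average has expected absolute error at most $s^{-1/2}$. Summing these errors over $\ell$ and $\omega$ shows that for every $g$ there is an $S$ with
\begin{equation}\label{eq:sample}
\EE_\tau\max_\ell|b_{g,S}(\tau,\ell)-b_g(\tau,\ell)|\le|L||\Omega|s^{-1/2}\le\xi .
\end{equation}
The function $b_{g,S}$ depends only on $S$ and on the values of $g$ at low sets that meet $S$. So the number of such functions is at most
\[
n^s\,|\Omega|^{\Delta s|L|n^{\Delta-2}}\le\exp\bigl(2\Delta s|L||\Omega|n^{\Delta-2}\bigr)\le\exp\bigl(\xi^2n^{\Delta-1}\bigr),
\]
where we used $\Delta\geq3$ and the assumed bound on $n$. This collection of functions does not depend on the labels in $\TT_j$, which are $n^{\Delta-1}$ independent random variables. By Hoeffding's inequality, each function violates
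\begin{equation}\label{eq:hoeff}
\EE_\tau\,b_{g,S}(\tau,\lambda(\tau))\le\EE_{\tau,\ell}\,b_{g,S}(\tau,\ell)+\xi
\end{equation}
with probability at most $\exp(-2\xi^2n^{\Delta-1})$. The probability that any of them does so is at most $\exp(-\xi^2n^{\Delta-1})\le e^{-n}$. If none does, then applying~\eqref{eq:sample} to both sides of~\eqref{eq:hoeff} gives $V_{j-1}\le V_j+3\xi$.
\end{proof}

The second proof replaces random sets by uniform random thresholds. Kempe, Kleinberg and Tardos~\cite{KKT15} use this device to compare models of diffusion in networks.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $s=\lceil4\sqrt\zeta N\rceil$. We may assume $s\le N$. Fix $J\subseteq\TT$ of size $s$. Define an increasing sequence by
\[
X_0=\emptyset,\qquad X_{i+1}=\{\tau\in J:A(\tau)\cap J\subseteq X_i\}.
\]
The set $J$ induces an acyclic digraph if and only if this sequence reaches $J$. For $X\subseteq J$, put $q_\tau(X)=\Pr[A(\tau)\cap J\subseteq X]$. Let $\theta_\tau$, for $\tau\in J$, be independent and uniform in $[0,1]$. Define a second increasing sequence by
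\[
X'_0=\emptyset,\qquad X'_{i+1}=\{\tau\in J:\theta_\tau\le q_\tau(X'_i)\}.
\]

The two sequences reach $J$ with the same probability. To see this, fix $\emptyset=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_l=J$. Either sequence follows this trajectory exactly when each $\tau\in Z_i\setminus Z_{i-1}$ passes its test against $Z_{i-1}$ and, if $i\geq2$, fails it against $Z_{i-2}$. For both sequences this has probability
\[
\prod_{i=1}^l\ \prod_{\tau\in Z_i\setminus Z_{i-1}}\bigl(q_\tau(Z_{i-1})-q_\tau(Z_{i-2})\bigr),
\]
where $q_\tau(Z_{-1})$ is read as $0$.

Suppose that the second sequence reaches $J$. Order $\TT$ by listing $\TT\setminus J$ first, and then $J$ by time of entry, breaking ties arbitrarily. If $\tau$ enters at time $i$, then $\theta_\tau\le q_\tau(X'_{i-1})$, and this is at most the term of $\tau$ in the hypothesis for this order. The hypothesis holds for every order, so $\sum_{\tau\in J}\theta_\tau\le\zeta N$. The probability of this inequality is at most $(\zeta N)^s/s!$, the volume of the corresponding simplex.

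Hence the probability that some set of size $s$ induces an acyclic digraph is at most
\[
\binom Ns\frac{(\zeta N)^s}{s!}\le\Bigl(\frac{e^2\zeta N^2}{s^2}\Bigr)^s\le\Bigl(\frac{e^2}{16}\Bigr)^s\le2^{-s}.
\]
Otherwise every acyclic set has at most $s-1<4\sqrt\zeta N$ elements.
\end{proof}

\end{document}
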